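# A short proof of the Fatheddin–Xiong large deviation principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the large deviation principle of Fatheddin and Xiong for a stochastic heat equation with non-Lipschitz noise. It uses one moment estimate and one exponential supermartingale, and no uniqueness theorem of any kind. We also derive the applications to super-Brownian motion and the Fleming–Viot process, without passing to a quotient space.

## 1. Introduction

### Setting

Let $H=L^2(U,\lambda)$ be separable, with norm $|\cdot|$. Let $\mathcal H=L^2([0,1];H)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $W$ be white noise on $[0,1]\times U$, and write $W(k)$ for the Itô integral of a predictable $k$ with $\|k\|<\infty$ a.s. We study

$$
u^\epsilon_t(y)=F(y)+\int_0^t\tfrac12\Delta u^\epsilon_s(y)\,ds+\sqrt\epsilon\int_0^t\!\!\int_U G(a,y,u^\epsilon_s(y))\,W(ds\,da).
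$$

We regard $G$ as a measurable map $\mathbb R^2\to H$ and assume:

**(A)** $G(y,r)$ is continuous in $r$ and $|G(y,r)|^2\le C(1+r^2)$. The function $F$ is continuous and $|F(y)|\le Ce^{\beta_0|y|}$, where $\beta_0>0$.

Let $\varphi_t$ be the heat kernel, with $\varphi_t=0$ for $t\le0$. Let $P_t$ be the heat semigroup and put $u^0_t=P_tF$. For $z=(t,y)\in[0,1]\times\mathbb R$, define $K_z(u)\in\mathcal H$ by

$$
K_z(u)_s=\int\varphi_{t-s}(y-x)\,G(x,u_s(x))\,dx .
$$

In mild form, the equation and its version with a control $h\in\mathcal H$ are

$$
u^\epsilon(z)-u^0(z)=\sqrt\epsilon\,W(K_z(u^\epsilon)), \tag{1}
$$

$$
u(z)-u^0(z)=\langle h,K_z(u)\rangle. \tag{2}
$$

A *solution* of (1) is a predictable field that satisfies (1) a.s. for each $z$ and has continuous paths in $L^2(e^{-b|x|}dx)$ for some $b>0$. Let $S(h)$ be the set of continuous solutions of (2) of at most exponential growth. It may have many elements. Put

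$$
I(u)=\inf\{\tfrac12\|h\|^2:\ u\in S(h)\},\qquad \inf\emptyset=\infty .
$$

Fix $0<\gamma<\frac12$ and $\beta>\beta_0$. Let $Q_j=[0,1]\times[j,j+1]$, and let $[v]_{\gamma,Q}$ be the $\gamma$-Hölder seminorm on $Q$. Our state space is

$$
X=u^0+\{v:\ v_0=0,\ \|v\|_{\gamma,\beta}<\infty\},\qquad 
\|v\|_{\gamma,\beta}=\sup_{j\in\mathbb Z}e^{-\beta|j|}[v]_{\gamma,Q_j},
$$

with the metric given by this norm. By a *large deviation principle* (LDP) we mean the usual upper bound for closed sets and lower bound for open sets, at speed $1/\epsilon$. A rate function is *good* if its level sets are compact.

**Theorem 1.** *Assume* (A), *and let $u^\epsilon$ be any solutions of* (1). *For small $\epsilon$ they have versions in $X$. Every $S(h)$ is a nonempty subset of $X$, and $I$ is good. Moreover:*

(a) *For every closed $A\subset X$,*
$$\limsup_{\epsilon\to0}\epsilon\log\mathbb P(u^\epsilon\in A)\le-\inf_AI.$$

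(b) *For every $h\in\mathcal H$ and every open $O\supset S(h)$,*
$$\liminf_{\epsilon\to0}\epsilon\log\mathbb P(u^\epsilon\in O)\ge-\tfrac12\|h\|^2.$$

(c) *Let $\pi$ be a continuous map from $X$ to any topological space, constant on each $S(h)$. Then $\pi(u^\epsilon)$ satisfies the LDP with rate*
$$I_\pi(\xi)=\inf\{\tfrac12\|h\|^2:\ \pi(S(h))=\{\xi\}\}.$$

### Previous results

Xiong [Xo, Theorem 1.2] proved strong existence and uniqueness for (1) under the further condition

$$
|G(y,r)-G(y,r')|^2\le C|r-r'|. \tag{3}
$$

He takes $b=1$; other weights follow by Brownian scaling.

The main theorem of Fatheddin and Xiong [FX, Theorem 2] assumes (3) and a Hölder continuous $F$. It is the LDP in a Hölder path space in which solutions of (2) with the same control are identified. Theorem numbers here refer to the arXiv version of [FX]. The journal version, as restated in [F1, §2], uses a weighted supremum norm and a further quotient. Both are cases of Theorem 1(c), as Section 4 shows.

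The proof in [FX] uses Xiong's uniqueness theorem to write $u^\epsilon$ as a measurable function of the noise. It then proves tightness for SPDEs with random controls and identifies their limits. Finally it applies the criterion of Budhiraja, Dupuis and Maroulas [BDM], which rests on a variational representation for functionals of infinite-dimensional Brownian motion. I know of no other proof. The later papers [FX2, F2] treat moderate deviations, where the controlled equation is linear.

For super-Brownian motion, sample path LDPs are due to Fleischmann, Gärtner and Kaj [FGK] and Schied [S]. The explicit rate function was established unconditionally by Xiang; see [Xa] and the account in [FX].

### What is new

- **A simpler proof.** Sections 2 and 3 are the entire proof of Theorem 1. The tools are basic Itô calculus, Gronwall's lemma, dyadic chaining and the Riesz representation theorem. Pathwise uniqueness, the solution map, the variational representation, controlled SPDEs and weak limits are all removed. The heat kernel computations reduce to the single bound (6).
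- **A stronger statement.** Condition (3) and Hölder continuity of $F$ are not needed, and (a) and (b) hold before taking any quotient.
- **The applications without a quotient.** Section 5, which the main theorem does not use, proves Theorems 3 and 4 of [FX] with two corrections that we show to be necessary.

The ingredients are classical. Upper bounds from exponential martingales, followed by tilting, appear in [DG, KOV]. The use of an upper bound to locate the tilted process is noted in [CDD, Remark 3.13]. Moments of order $1/\epsilon$ are used, for example, in [XZ]. For a weak convergence treatment of controlled equations without uniqueness, see [JP].

The simplification comes from testing the mild equation against finite combinations of point evaluations. Then one duality formula, (7) below, identifies the rate function and yields both bounds, whatever the size of $S(h)$.

## 2. Compactness

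**Lemma 2.** *For each $L>0$ there is a compact $B\subset X$ such that $\mathbb P(u^\epsilon\notin B)\le e^{-L/\epsilon}$ for all small $\epsilon$, and $S(h)\subset B$ whenever $\|h\|^2\le L$.*

*Proof.* Put $p=1/\epsilon\ge2$, $u=u^\epsilon$ and $v=u-u^0$. Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. Constants $C$ do not depend on $\epsilon$. We use freely that $P_re^{c|\cdot|}\le C_ce^{c|\cdot|}$ for $r\le 2$.

Zakai's inequality [Z] gives

$$
\|\sqrt\epsilon\,W(k)\|_p^2\le\int_0^1\|k_s\|_p^2\,ds. \tag{4}
$$

Indeed, for bounded $k$, Itô's formula and Hölder's inequality show that $m(t)=\mathbb E|W(1_{[0,t]}k)|^p$ satisfies $m'\le\frac12p(p-1)m^{1-2/p}\|k_t\|_p^2$. Hence $m(1)^{2/p}\le(p-1)\int_0^1\|k_s\|_p^2\,ds$. Truncation and Fatou's lemma give the general case.

*Growth.* Let $f_t(y)=1+\|u_t(y)\|_p^2$. By (1), (4), and the inequalities of Minkowski and Jensen,

$$
f_t\le CP_t(1+F^2)+C\int_0^tP_{t-s}f_s\,ds.
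$$

Apply $P_{T-t}$ and use Gronwall's lemma for the function $t\mapsto P_{T-t}f_t(y)$ on $[0,T]$. This gives

$$
f_T(y)\le CP_T(1+F^2)(y)\le Ce^{2\beta_0|y|}. \tag{5}
$$

To ensure finiteness in Gronwall's lemma, first define $f$ using $1_{t<\tau}u_t$, where $\tau$ is the first time that $\int u_t^2e^{-b|x|}dx$ reaches $n$. Since $\varphi_r(y-x)\le C_br^{-1/2}e^{b|y|-b|x|}$ for $r\le1$, the stopped integral in (1) has quadratic variation at most a constant times $e^{b|y|}$. So $f_t(y)$ has a bound of the same form, and the argument applies. The constant in (5) does not depend on $n$, and we let $n\to\infty$.

*Increments.* Let $z=(t,y)$ and $z'=(t',y')$ lie in $Q_j$, with $t\le t'$, and put $\delta=|z-z'|$. Then

$$
\int|\varphi_{t'-s}(y'-x)-\varphi_{t-s}(y-x)|\,e^{\beta_0|x|}dx\le Ce^{\beta_0|j|}\min\Big(1,\frac{\delta}{|t-s|}\Big). \tag{6}
$$

The bound with $1$ is immediate, and it covers $t\le s<t'$. For $s\ge t'$ the left side vanishes. For $s<t$, integrate the inequality $|\partial_r\varphi_r|+|\partial_x\varphi_r|\le Cr^{-1}\varphi_{2r}$, valid for $0<r\le1$, along the segment from $z$ to $z'$.

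The square of the minimum in (6) has integral $4\delta$ over $s\in\mathbb R$. So (4), (5) and Minkowski's inequality give

$$
\|v(z)-v(z')\|_p\le Ce^{\beta_0|j|}|z-z'|^{1/2}.
$$

*Chaining.* Fix $\gamma<\gamma'<\frac12$ and $\beta_0<\beta'<\beta$. Let $D_n$ be the largest increment of $v$ between neighbours in the grid of mesh $2^{-n}$ in $Q_j$. There are at most $C4^n$ such pairs. Kolmogorov's chaining argument gives a continuous version with

$$
\big\|[v]_{\gamma',Q_j}\big\|_p\le C\sum_n2^{n\gamma'}\|D_n\|_p\le Ce^{\beta_0|j|}\sum_n2^{n(\gamma'+2/p-1/2)}\le Ce^{\beta_0|j|},
$$

uniformly for large $p$. Multiplying by $e^{-\beta'|j|}$ and summing over $j$ yields $\big\|\|v\|_{\gamma',\beta'}\big\|_p\le C$. By Markov's inequality,

$$
\mathbb P(\|v\|_{\gamma',\beta'}>R)\le(C/R)^{1/\epsilon}.
$$

The set $B=\{u\in X:\|u-u^0\|_{\gamma',\beta'}\le R\}$ is compact by Arzelà–Ascoli, because $\gamma'>\gamma$ and $\beta'<\beta$. For large $R$ it has the first property.

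If $\|h\|^2\le L$, then $|\langle h,k\rangle|^2\le L\int_0^1|k_s|^2ds$. With this in place of (4), the growth and increment estimates apply to every $u\in S(h)$. Enlarging $R$ gives $S(h)\subset B$. ∎

## 3. Proof of Theorem 1

Let $Z(k)=\exp\big(W(k)/\sqrt\epsilon-\|k\|^2/2\epsilon\big)$. This is the terminal value of a positive local martingale started at $1$, so $\mathbb EZ(k)\le1$. For $h\in\mathcal H$ put

$$
I_h(u)=\inf\{\tfrac12\|k\|^2:\ u\in S(h+k)\},
$$

so that $I_0=I$.

**Lemma 3.** *The function $I_h$ is lower semicontinuous on $X$ and vanishes exactly on $S(h)$. For every compact $A\subset X$,*

$$
\limsup_{\epsilon\to0}\epsilon\log\mathbb E[Z(h);\,u^\epsilon\in A]\le-\inf_AI_h .
$$

*Proof.* For a finite linear combination $\theta=\sum c_i\delta_{z_i}$ of point masses, set

$$
K_\theta(u)=\sum c_iK_{z_i}(u),\qquad 
\ell_\theta(u)=\sum c_i(u-u^0)(z_i)-\langle h,K_\theta(u)\rangle,
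$$

and $\Lambda_\theta=\ell_\theta-\frac12\|K_\theta\|^2$. By (A) and dominated convergence, $\Lambda_\theta$ is continuous on $X$. We claim that

$$
I_h(u)=\sup_\theta\Lambda_\theta(u), \tag{7}
$$

and that the infimum defining $I_h(u)$ is attained when it is finite.

By (2), $u\in S(h+k)$ exactly when $\ell_\theta(u)=\langle k,K_\theta(u)\rangle$ for all $\theta$. In that case $\Lambda_\theta(u)\le\frac12\|k\|^2$. Conversely, suppose that the supremum is $c<\infty$. Replacing $\theta$ by its scalar multiples gives $|\ell_\theta(u)|\le\sqrt{2c}\,\|K_\theta(u)\|$. So $K_\theta(u)\mapsto\ell_\theta(u)$ is a well-defined bounded linear functional on a subspace of $\mathcal H$. By Riesz's theorem it is represented by some $k$ with $\frac12\|k\|^2\le c$. This proves the claim, and with it the first sentence of the lemma.

By (1),

$$
Z(h)\,e^{\Lambda_\theta(u^\epsilon)/\epsilon}=Z\big(h+K_\theta(u^\epsilon)\big),
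$$

which has expectation at most $1$. If $c<\inf_AI_h$, then by (7) the open sets $\{\Lambda_\theta>c\}$ cover $A$. Finitely many of them, say $N$, suffice. Hence $\mathbb E[Z(h);u^\epsilon\in A]\le Ne^{-c/\epsilon}$. ∎

*Proof of Theorem 1.* The level sets of $I$ are closed by Lemma 3 and relatively compact by Lemma 2. Below, $B$ is the set from Lemma 2.

(a) Apply Lemma 3 with $h=0$ to $A\cap B$, add $\mathbb P(u^\epsilon\notin B)\le e^{-L/\epsilon}$, and let $L\to\infty$.

(b) Write $Z=Z(h)$. Since $W(h)$ is Gaussian, $\|Z\|_r=e^{(r-1)\|h\|^2/2\epsilon}$ for $r\ge1$. Take $L>\|h\|^2$. By Cauchy–Schwarz,

$$
\mathbb E[Z;u^\epsilon\notin B]\le e^{(\|h\|^2-L)/2\epsilon}\to0 .
$$

On the compact set $B\setminus O$, the function $I_h$ is positive and lower semicontinuous, so its infimum there is positive. Lemma 3 gives $\mathbb E[Z;u^\epsilon\in B\setminus O]\to0$. Since $\mathbb EZ=1$, Hölder's inequality yields, for $r>1$,

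$$
1-o(1)=\mathbb E[Z;u^\epsilon\in O]\le e^{(r-1)\|h\|^2/2\epsilon}\,\mathbb P(u^\epsilon\in O)^{1-1/r}.
$$

Thus $\liminf\epsilon\log\mathbb P(u^\epsilon\in O)\ge-\frac r2\|h\|^2$. Let $r\downarrow1$. This also shows that $S(h)\ne\emptyset$, since otherwise we could take $O=\emptyset$.

(c) Apply (a) to preimages of closed sets. The preimage of an open set is open and contains every $S(h)$ that it meets, so (b) applies to it. ∎

## 4. The formulation of Fatheddin and Xiong

For $0<\alpha<\frac12$, the space $\mathbb B_{\alpha,\beta}$ of [FX] consists of the functions $f$ for which the norms

$$
N_m(f)=\sup_ye^{-\beta|y|}|f(y)|+e^{-\beta m}[f]_{\alpha,[-m,m]}
$$

are bounded in $m$. These norms define its topology. Theorem 2 of [FX] is the following statement.

**Corollary 4.** *Assume* (A) *and* (3), *and let $F\in\mathbb B_{\alpha,\beta_0}$. Form the quotient of $C([0,1];\mathbb B_{\alpha,\beta})$ that identifies solutions of* (2) *with the same control. In this quotient $u^\epsilon$ satisfies the LDP. The rate of a class is the infimum of $\frac12\|h\|^2$ over the controls whose solutions lie in that class.*

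*Proof.* Choose $\gamma\in(\alpha,\frac12)$. For $y,y'\in[j,j+1]$, the increment of $v_t-v_s$ between $y$ and $y'$ is at most $2[v]_{\gamma,Q_j}\min(|t-s|,|y-y'|)^\gamma$. Summing over the unit intervals in $[-m,m]$ gives

$$
\sup_mN_m(v_t-v_s)\le C\|v\|_{\gamma,\beta}\,|t-s|^{\gamma-\alpha}.
$$

So $X-u^0$ embeds continuously in $C([0,1];\mathbb B_{\alpha,\beta})$. Apply Theorem 1(c), with $\pi$ the inclusion of $X$ followed by the quotient map. ∎

The same argument covers any weaker norm and any further quotient, including those of the journal version.

**How the statement must be read.** The following points concern the statement in [FX], whichever proof is used.

1. The heat flow $u^0$ may fail to be continuous at $t=0$ in the $\alpha$-Hölder norm, as for $F=|y|^\alpha$. The path space must then be read as $u^0+C([0,1];\mathbb B_{\alpha,\beta})$. Our proof covers both cases.

2. "Identifies" refers to the generated equivalence relation, since sharing a control is not transitive. For example, let $H=\mathbb R$, $G=\sqrt{|r|}$ and $F=0$. Then $0\in S(h)$ for every $h$, but $t^2$ and $2t^2$ share no control. Here $u^\epsilon=0$ while $I(t^2)=2$, so the quotient cannot be dropped in general.

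3. If the target of $\pi$ is Hausdorff, then $I_\pi$ is good, since its level sets are the images of those of $I$. Otherwise it need not be lower semicontinuous. In the example above, the paths $t^{1+1/n}$ lie in the class of rate $0$, while their limit $t$ has infinite rate. One may always replace $I_\pi$ by its lower semicontinuous envelope, which preserves both bounds.

## 5. Super-Brownian motion and the Fleming–Viot process

Let $\mathcal M_\beta$ be the space of measures $\mu$ for which $e^{-\beta|x|}\mu$ is finite, with the topology of weak convergence of $e^{-\beta|x|}\mu$. Put $\mathcal C=C([0,1];\mathcal M_\beta)$. Let $F$ be nondecreasing and satisfy (A), and put $\nu=dF$.

As in [FX], we use Xiong's representation [Xo, Theorems 1.3 and 1.4], rescaled:

- **(SBM)** Let $U=\mathbb R$ and $G(a,r)=1_{0<a<r}-1_{r<a<0}$. Then $u^\epsilon_t$ is nondecreasing, and $\mu^\epsilon_t=du^\epsilon_t$ is super-Brownian motion with branching rate $\epsilon$, started from $\nu$.
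- **(FV)** Let $U=[0,1]$, $G(a,r)=1_{a<r}-r$, and let $F$ be a probability distribution function. Then $u^\epsilon_t$ is the distribution function of the Fleming–Viot process $\mu^\epsilon_t$ with resampling rate $\epsilon$, started from $\nu$.

In both cases $\lambda$ is Lebesgue measure.

Say that $\mu\in\mathcal C$ has *growth rate* $g\in L^2(\mu_t(dx)\,dt)$ if $\mu_0=\nu$ and $\partial_t\mu=\frac12\Delta\mu+g\mu$ in distributions. Equivalently,

$$
\mu_t=P_t\nu+\int_0^tP_{t-s}(g_s\mu_s)\,ds. \tag{8}
$$

In that case put $J(\mu)=\frac12\int_0^1\!\int g_t^2\,d\mu_t\,dt$, and otherwise put $J(\mu)=\infty$. This is the explicit rate function of [FX].

If $J(\mu)<\infty$ and $q_t:=1-\mu_t(\mathbb R)\ge0$ for all $t$, then $q$ is absolutely continuous by (8), and we put

$$
J^*(\mu)=J(\mu)+\frac12\int_0^1\frac{\dot q_t^2}{q_t}\,dt\qquad(0/0=0).
$$

Otherwise put $J^*(\mu)=\infty$. The extra term is the cost of mass that has escaped to infinity. On probability-valued paths, $J^*=J$.

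**Theorem 5.** *In case* (SBM) *with $\nu\ne0$, the family $\mu^\epsilon$ satisfies the LDP in $\mathcal C$ with good rate function $J$. In case* (FV), *it satisfies the LDP in $\mathcal C$ with good rate function $J^*$.*

To apply Theorem 1(b), we approximate by paths with bounded growth rate. We use the Hellinger distance $\mathsf d(\rho,\rho')=\|\sqrt\rho-\sqrt{\rho'}\|_{L^2(\mathbb R)}$ between densities. Its role for super-Brownian motion goes back to [S]. Cauchy–Schwarz gives the standard inequalities (cf. [LS])

$$
|P_r(g\mu)|^2\le P_r(g^2\mu)\,P_r\mu,\qquad \mathsf d(P_r\rho,P_r\rho')\le\mathsf d(\rho,\rho'). \tag{9}
$$

**Lemma 6.** *Let $\nu\neq0$ and $J(\mu)<\infty$. There are paths $\mu^n\to\mu$ in $\mathcal C$, each with a bounded growth rate, such that $\limsup J(\mu^n)\le J(\mu)$. If $\mu$ is probability-valued, the $\mu^n$ can be chosen probability-valued.*

*Proof.* By (8), $\mu_t$ has a density for $t>0$. Also by (8), at almost every point of $\mathbb R$ the function $\eta_r=P_{t-r}\mu_r$ is absolutely continuous in $r\in[0,t]$, with derivative $P_{t-r}(g_r\mu_r)$. So (9) gives $|\partial_r\sqrt{\eta_r+\kappa}|^2\le\frac14P_{t-r}(g_r^2\mu_r)$ for every $\kappa>0$. Integrating and letting $\kappa\downarrow0$, we get

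$$
\mathsf d(\mu_t,P_{t-s}\mu_s)^2\le\frac{t-s}4\int_s^t\!\!\int g_r^2\,d\mu_r\,dr. \tag{10}
$$

Let $\delta=1/n$ and $\rho_0=\nu$. For $1\le j<n$, put $m_j=P_{j\delta}\nu>0$, and let $\rho_j$ be the density $\mu_{j\delta}$ truncated pointwise to the interval $[m_j/R,\,Rm_j]$. By (10), $\mathsf d(\mu_{j\delta},m_j)<\infty$. So dominated convergence gives $\mathsf d(\rho_j,\mu_{j\delta})\to0$ as $R\to\infty$. By (9) and (10), we can choose $R$ so that

$$
\mathsf d(\rho_j,\mu_{j\delta})\le\delta,\qquad \frac2\delta\sum_{j=1}^{n-1}\mathsf d(\rho_j,P_\delta\rho_{j-1})^2\le J(\mu)+\delta. \tag{11}
$$

Put $\mu^n_t=P_t\nu$ for $t\le\delta$. For $1\le j<n$ and $0\le r\le\delta$, put

$$
\mu^n_{j\delta+r}=P_r(\psi_r^2),\qquad \psi_r=\Big(1-\frac r\delta\Big)\sqrt{P_\delta\rho_{j-1}}+\frac r\delta\sqrt{\rho_j}.
$$

The pieces agree at their endpoints, and $(\partial_t-\frac12\Delta)\mu^n=P_r(2\psi_r\dot\psi_r)$. Both $P_\delta\rho_{j-1}$ and $\rho_j$ lie in $[m_j/R,Rm_j]$, so $|\dot\psi_r|\le R\psi_r/\delta$. Thus the growth rate is bounded by $2R/\delta$.

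By (9), the $j$-th piece costs at most

$$
2\int_0^\delta\!\!\int\dot\psi_r^2\,dx\,dr=\frac2\delta\,\mathsf d(\rho_j,P_\delta\rho_{j-1})^2.
$$

Hence $J(\mu^n)\le J(\mu)+\delta$. Next, (9)–(11) give

$$
\mathsf d(\mu^n_{j\delta+r},\mu_{j\delta+r})\le\mathsf d(\psi_r^2,\rho_j)+\mathsf d(\rho_j,\mu_{j\delta})+\mathsf d(P_r\mu_{j\delta},\mu_{j\delta+r})=O(\sqrt\delta)
$$

uniformly, and (10) gives the same bound on $[0,\delta]$. For any weight $0\le w\le1$,

$$
\int w|\rho'-\rho|\le\mathsf d(\rho,\rho')^2+2\,\mathsf d(\rho,\rho')\Big(\int w\rho\Big)^{1/2}.
$$

Taking $w=e^{-\beta|x|}$ shows that $\mu^n\to\mu$ in $\mathcal C$.

If $\mu$ is probability-valued, taking $w=1$ shows that $M^n_t=\mu^n_t(\mathbb R)\to1$ uniformly. Replace $\mu^n_t$ by $\mu^n_t/M^n_t$. This subtracts from the growth rate its mean. The new rate is bounded, and the new cost is at most $J(\mu^n)/\min_tM^n_t$. ∎

*Proof of Theorem 5.* Build $X$ with a weight $\beta_1\in(\beta_0,\beta)$. Let $X^\uparrow\subset X$ be the closed set of fields that are nondecreasing in $y$ and, in case (FV), take values in $[0,1]$. It contains $u^\epsilon$ a.s.

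The map $\partial:X^\uparrow\to\mathcal C$, $u\mapsto(du_t)_t$, is continuous. Indeed, if $u^n\to u$ and $t_n\to t$, then $du^n_{t_n}\to du_t$ vaguely, and the bound $|u^n|\le Ce^{\beta_1|y|}$ controls the tails.

Write $\mathcal J$ for $J$ or $J^*$, according to the case. We will use that a continuous nondecreasing function $w$ pushes $dw$ forward to Lebesgue measure on its range.

*Upper bound.* Let $u\in S(h)\cap X^\uparrow$ and $\mu=\partial u$. In case (FV), subtract from $h_t$ its mean; this preserves (2) and does not increase $\|h\|$. In both cases the forcing term in (2) is now $\int_0^{u_t(y)}h_t(a)\,da$. Differentiating (2) in $y$ gives (8) with $g_t=h_t\circ u_t$. If $V_t$ is the range of $u_t$, then

$$
\int g_t^2\,d\mu_t=\int_{V_t}h_t^2.
$$

In case (FV) we also have $\dot q_t=\int_{[0,1]\setminus V_t}h_t$, and so $\dot q_t^2\le q_t\int_{[0,1]\setminus V_t}h_t^2$. Thus in both cases

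$$
\mathcal J(\mu)\le\tilde I(\mu):=\inf\{I(u):u\in X^\uparrow,\ \partial u=\mu\}.
$$

By Theorem 1, $\tilde I$ is good and the upper bound holds with $\tilde I$, hence with $\mathcal J$.

*Lower bound for bounded growth rates.* Let $\mu$ have a bounded growth rate $g$, and be probability-valued in case (FV). Gronwall's lemma for $r\mapsto P_{t-r}\mu_r$ gives $C^{-1}P_t\nu\le\mu_t\le CP_t\nu$. We construct a bounded $h$ with $\frac12\|h\|^2=J(\mu)$ and a field $u\in S(h)\cap X^\uparrow$ with $\partial u=\mu$.

In case (FV), take $u_t(y)=\mu_t(-\infty,y]$ and $h_t=g_t\circ u_t^{-1}$. Then $\int_0^1h_t=\int g_t\,d\mu_t=0$ for a.e. $t$. Integrating (8) over $(-\infty,y]$ gives (2).

In case (SBM), put

$$
\Sigma_t(y)=\int_0^yg_t\,d\mu_t,\qquad w_t=P_tF+\int_0^tP_{t-s}\Sigma_s\,ds.
$$

Then $dw_t=\mu_t$ by (8). Let $k_t=g_t\circ w_t^{-1}$ on the range of $w_t$, and $k_t=0$ elsewhere. Solve the Lipschitz equation $\dot c_t=\int_{-c_t}^{w_t(0)}k_t(a)\,da$ with $c_0=0$. Set $u_t=w_t+c_t$ and $h_t=k_t(\cdot-c_t)$. Then $\int_0^{u_t(y)}h_t=\dot c_t+\Sigma_t(y)$, which gives (2).

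Since $h$ is bounded, the nonlinearity in (2) is Lipschitz, and Gronwall's lemma gives $S(h)=\{u\}$. For open $O\ni\mu$, apply Theorem 1(b) to the open set $\partial^{-1}(O)\cup(X\setminus X^\uparrow)$. This yields

$$
\liminf_{\epsilon\to0}\epsilon\log\mathbb P(\mu^\epsilon\in O)\ge-J(\mu).
$$

*General lower bound.* Lemma 6 extends this bound to all paths in case (SBM), and to all probability-valued paths in case (FV). For any other path with $J^*(\mu)<\infty$, consider the probability-valued paths $\mu^x_t=\mu_t+q_t\varphi_t(\cdot-x)$. They converge to $\mu$ in $\mathcal C$ as $x\to\infty$, and

$$
(\partial_t-\tfrac12\Delta)\mu^x=g\mu+\dot q\,\varphi_t(\cdot-x).
$$

The inequality $\frac{(a+b)^2}{c+d}\le\frac{a^2}c+\frac{b^2}d$ gives $J(\mu^x)\le J^*(\mu)$, which completes the lower bound.

Finally, comparing the two bounds on balls shrinking to $\mu$ gives $\tilde I(\mu)\le\mathcal J(\mu)$. So $\mathcal J=\tilde I$ is good. ∎

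### Why the two corrections are needed

Theorem 3 of [FX] is case (SBM) without the condition $\nu\neq0$. If $\nu=0$, then $\mu^\epsilon=0$, whereas the path $t^2\varphi_t$ has $J=2$. So the lower bound fails.

Theorem 4 of [FX] asserts the LDP for (FV) with rate $J$ in the subspace $\mathcal C_1\subset\mathcal C$ of probability-valued paths. Theorem 5 gives its lower bound for all open sets, and its upper bound for all compact sets. The upper bound for arbitrary closed subsets of $\mathcal C_1$ is false.

To see this, let $\mu_t=(1-t^2/2)P_t\nu$. Then $\mu\notin\mathcal C_1$ and $c=J^*(\mu)<\infty$. Let $O_n$ be the open ball of radius $1/n$ about $\mu$ in the Polish space $\mathcal C$. By Theorem 5 there are $\epsilon_n\downarrow0$ with

$$
\mathbb P(\mu^{\epsilon_n}\in O_n)>e^{-(c+1)/\epsilon_n}.
$$

Since $\nu$ has no atoms, some $f\in C_c^\infty$ has positive variance under $\nu$. The process $\int f\,d\mu^\epsilon_t$ then has quadratic variation $\epsilon\int_0^1\operatorname{Var}_{\mu^\epsilon_t}(f)\,dt>0$. It is therefore not absolutely continuous, and $J(\mu^\epsilon)=\infty$ a.s.

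By inner regularity, the displayed inequality holds with $O_n$ replaced by a compact set $A_n\subset O_n\cap\mathcal C_1\cap\{J=\infty\}$. The closure of $A=\bigcup_nA_n$ in $\mathcal C$ is $A\cup\{\mu\}$, so $A$ is closed in $\mathcal C_1$. Yet $\inf_AJ=\infty$, while $\limsup\epsilon\log\mathbb P(\mu^\epsilon\in A)\ge-(c+1)$.

These examples concern the arXiv statements of Theorems 3 and 4. The journal version states them in quotient spaces [F1, §2].
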